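\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
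\newcommand{\DD}{\mathbb{D}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\newcommand{\mc}{\mathcal}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Lam}{\widetilde{\Lambda}}
\newcommand{\Halg}{\widetilde{H}_{\mathrm{alg}}(X,\Z)}
\newcommand{\Mst}{M^{\mathrm{st}}_\sigma}

\title[Lagrangian planes and indecomposable classes]{Lagrangian planes and indecomposable curve classes in holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a holomorphic symplectic manifold deformation equivalent to a Hilbert scheme of points on a K3 surface or to a generalized Kummer variety. We determine exactly which classes $R\in H_2(M,\Z)$ are lines in Lagrangian planes $\P^n\subset M$. Among the standard generators of the cone of curves, they are those of minimal square which are not the sum of two generators. Bakker and Nanni classified the line classes that are primitive and extremal. We assume neither property, and $M$ need not be projective. The proof uses an extension theorem, valid in every deformation type: a family of Lagrangian planes cannot degenerate only in codimension two.
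\end{abstract}

\maketitle

\section*{Statement of Results}
Let $M$ be a holomorphic symplectic manifold of dimension $2n\geq4$, by which we mean a simply connected compact K\"ahler manifold whose holomorphic two-forms are spanned by a symplectic form. The Beauville--Bogomolov form $(\cdot,\cdot)$ embeds $H^2(M,\Z)$ in its dual $H_2(M,\Z)$, which we take modulo torsion, and it extends to a rational form there. A \emph{Lagrangian plane} is a submanifold $\P\subset M$ isomorphic to $\P^n$. We call $M$ \emph{of K3 type} if it deforms to a Hilbert scheme of points on a K3 surface, and \emph{of Kummer type} if it deforms to a generalized Kummer variety. To treat the two series together, put
\[\epsilon=\begin{cases}1&\text{in K3 type,}\\0&\text{in Kummer type,}\end{cases}\qquad\qquad m=n+1-2\epsilon .\]

On a K3 surface, an effective class of square $-2$ is represented by a smooth rational curve exactly when it is not a sum of two nonzero effective classes of square at least $-2$. Hassett and Tschinkel \cite{HT10} proposed that lines in Lagrangian planes take the place of these curves in higher dimension, and they predicted their square. After work in low dimensions \cite{HT09,HHT,BJ,HT13}, the prediction was confirmed by Bakker in K3 type and by Nanni in Kummer type.

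\begin{theorem}[Theorems 2 and 3 of \cite{Bak}; \cite{Nan}]\label{known}
Let $M$ be projective, of K3 or Kummer type. The class $R$ of a line in a Lagrangian plane satisfies $(R,R)=-\frac{n+1}{2}-\epsilon$ and $2R\in H^2(M,\Z)$. Conversely, a primitive generator of an extremal ray of the Mori cone with these two properties is the class of such a line.
\end{theorem}

Neither hypothesis of the converse is necessary. Line classes can be imprimitive \cite{Bak,HT16}, and they can fail to be extremal (Example \ref{three}). Bakker points out in \cite[\S4]{Bak} that a full converse should involve some kind of indecomposability, and leaves open what it is. We answer this question.

By Markman \cite[Corollary 9.5]{Mar} and Wieneck \cite[Theorem 4.9]{Wie}, $H^2(M,\Z)$ is the orthogonal complement of a primitive class $\bv$ with $\bv^2=2m$ in an even unimodular lattice $\Lam(M)$, compatibly with parallel transport. Extend the Hodge structure by declaring $\bv$ to be of type $(1,1)$. Write $\Lam(M)_{\mathrm{alg}}$ for the integral $(1,1)$-classes and $\theta^\vee:\Lam(M)\to H_2(M,\Z)$ for the dual of the inclusion, and set
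\[\Delta(M)=\left\{\theta^\vee(\ba)\;\middle|\;\ba\in\Lam(M)_{\mathrm{alg}},\ \ba^2\geq-2\epsilon,\ |(\ba,\bv)|\leq m\right\}.\]
Let $\Delta^+(M)\subset\Delta(M)$ consist of the elements that have positive degree on a K\"ahler class. It does not matter which K\"ahler class is used. For projective $M$, the set $\Delta^+(M)$ and the positive cone generate the Mori cone \cite{BHT,Mon,KLM}. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be of K3 or Kummer type, not necessarily projective. A class $R\in H_2(M,\Z)$ is the class of a line in a Lagrangian plane if and only if
\begin{enumerate}
\item[(i)] $R\in\Delta^+(M)$ and $(R,R)=-\frac{n+1}{2}-\epsilon$, and
\item[(ii)] $R$ is not the sum of two elements of $\Delta^+(M)$.
\end{enumerate}
In K3 type the plane is determined by $R$. In Kummer type it is determined up to automorphisms of $M$ acting trivially on $H^2(M,\Z)$.
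\end{theorem}

Condition (i) says that $R$ is a Hodge class of positive degree and of the stated square, and that it has order two in $H_2(M,\Z)/H^2(M,\Z)$. Its necessity is due to Bakker and Nanni, although our argument gives another proof. What is new is that (ii) is the exact remaining condition. Only finitely many elements of $\Delta^+(M)$ have smaller degree than $R$, so (ii) is a finite check. The word ``two'' matters: a line class can be the sum of three other line classes (Example \ref{three}).

As an application, the necessary condition of \cite[Corollary 4]{Bak} for the existence of a section becomes a criterion.

\begin{corollary}\label{section}
Let $M$ be of K3 or Kummer type. A Lagrangian fibration $f:M\to\P^n$ has a holomorphic section if and only if some class $R$ satisfying \textup{(i)} and \textup{(ii)} has degree one on $f^*\O(1)$.
\end{corollary}

An extremal plane is contracted by a birational morphism, and this is how it is studied in \cite{Bak,Nan}; see \cite{AV,BL} for the behavior of such contractions in families. In general no contraction is available. On a moduli space of stable objects we instead recover two objects directly from the lines of the plane. To pass from moduli spaces to all manifolds, we control degenerations by the next theorem.

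\begin{theorem}\label{hartogs}
Let $\mc M\to B$ be a smooth proper family of holomorphic symplectic manifolds, of any deformation type, over a ball $0\in B\subset\C^2$. Let $\mc P\subset\mc M$ be an irreducible closed analytic subset which is a smooth family of Lagrangian planes over $B\smallsetminus0$. Then it is a smooth family of Lagrangian planes over $B$.
\end{theorem}

We do not study the cohomology class of the plane itself, for which see \cite{Obe}.

\subsection*{Outline}
Section \ref{prelim} collects the facts we use about stability conditions. In Section \ref{planes} we prove Theorem \ref{hartogs}. Section \ref{moduli} proves Theorem \ref{main} for moduli spaces. Section \ref{general} deduces the general case and gives examples.

\section{Wall classes and stability conditions}\label{prelim}
Our references are \cite{Bri,BM1,BM2} for K3 surfaces and \cite{Bri,MYY,Yos1,Yos2} for abelian surfaces. The abelian case is also summarized in \cite{BLi}.

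\subsection{}\label{lattice}
The map $\theta^\vee$ is surjective with kernel $\Z\bv$, and
\[(\theta^\vee\ba,\theta^\vee\ba)=\ba^2-\frac{(\ba,\bv)^2}{2m}.\]
So every element of $\Delta(M)$ has square at least $-2\epsilon-\frac m2=-\frac{n+1}2-\epsilon$. Equality holds exactly for the classes $\theta^\vee(\bs)$ with $\bs^2=-2\epsilon$ and $(\bs,\bv)=m$. For such $\bs$, the class $\bt=\bs-\bv$ satisfies
\[\bt^2=-2\epsilon,\qquad(\bt,\bv)=-m,\qquad(\bs,\bt)=-(n+1).\]

No nonzero element of $\Delta(M)$ is orthogonal to a K\"ahler class. For classes of nonnegative square this is the Hodge index theorem. The others are proportional to wall divisors, by \cite[Theorem 1]{BHT}, \cite[Theorem 1.3]{Mon} and \cite[Theorem 2.9]{KLM}. This is why $\Delta^+(M)$ is well defined.

\subsection{}\label{spaces}
Let $X$ be a projective K3 surface ($\epsilon=1$) or an abelian surface ($\epsilon=0$), with algebraic Mukai lattice $\Halg$. We denote the Mukai vectors of objects $A,B,\dots$ of $D^b(X)$ by $\ba,\bb,\dots$, so that $\chi(A,B)=-(\ba,\bb)$. Serre duality reads $\Ext^k(A,B)\cong\Ext^{2-k}(B,A)^\vee$.

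Let $\bv\in\Halg$ be primitive with $\bv^2=2m$, and let $\sigma=(Z,\mc P)\in\Stab^\dagger(X)$ be generic for $\bv$. The moduli space $M_\sigma(\bv)$ of stable objects is smooth and projective of dimension $2m+2$. Its tangent space at $E$ is $\Ext^1(E,E)$, and the Yoneda pairing is a symplectic form. If $\epsilon=1$, put $M=M_\sigma(\bv)$. If $\epsilon=0$, let $M$ be a fiber of the Albanese map of $M_\sigma(\bv)$, which is a symplectic submanifold with trivial normal bundle. Then $M$ is of K3 type or Kummer type respectively, and $\Lam(M)$ is the Mukai lattice of $X$. We call any such $M$ a \emph{moduli space}. Every projective holomorphic symplectic manifold birational to a moduli space is a moduli space, by \cite[Theorem 1.2]{BM2} and \cite[Corollary 3.33]{Yos2}.

If $\epsilon=0$, the group $\G=X\times\widehat X$ acts on $D^b(X)$ preserving $\sigma$. It permutes the Albanese fibers transitively. The stabilizer of $M$ is finite and acts trivially on $H^2(M,\Z)$. If $\epsilon=1$ we let $\G$ be trivial.

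Normalize $\sigma$ so that $Z(\bv)=-2m$ and the objects of $M_\sigma(\bv)$ have phase $1$. Then
\[d(\ba):=\Im Z(\ba)=\omega.\theta^\vee(\ba)\]
for a real ample class $\omega$ on $M$. If a map $C\to M$ from a smooth projective curve is given by a family $\mc E$ on $C\times X$, its class is $\theta^\vee$ of the Mukai vector of $q_*\mc E$. Here $q_*$ denotes the derived pushforward to $X$.

\subsection{}\label{normal}
Without changing $M$ we may, and always will, assume that
\begin{equation}\label{charge}
Z(\ba)=-(\ba,\bv)+i\,d(\ba),\qquad\{\ba\in\Halg\mid d(\ba)=0\}=\Z\bv .
\end{equation}
The second condition holds after a small perturbation of $\sigma$. For the first, write $Z=(-\bv+\beta+i\bw,\cdot)$ with real classes $\beta,\bw\in\bv^\perp$, and shrink $\beta$ linearly to $0$. The orthogonal complement of $\bv$ and $\bw$ is negative definite, so the real and imaginary parts continue to span a positive plane. No nonzero integral class is ever in the kernel of $Z$. The path therefore lifts to $\Stab^\dagger(X)$ by \cite[Theorems 1.1 and 15.2]{Bri}. It crosses no wall for $\bv$, because only multiples of $\bv$ have real central charge.

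Subobjects and quotients are taken in the heart $\mc A=\mc P((0,1])$. By \eqref{charge}, the class of a nonzero object of $\mc P(1)$ is a positive multiple of $\bv$. Every object of $\mc A$ of class $\bv$ is a simple object of $\mc A$, hence a point of $M_\sigma(\bv)$. A nonzero $A\in\mc A$ has phase $\phi(A)\geq\frac12$ if and only if $(\ba,\bv)\geq0$. Since $\ker Z$ is negative definite, only finitely many classes with $\ba^2\geq-2$ have $|Z(\ba)|$ below a given bound.

\subsection{}\label{exist}
We need the following facts about objects of other classes.
\begin{enumerate}
\item[(a)] If $\ba^2\geq-2\epsilon$ and $d(\ba)>0$, there is a semistable object of class $\ba$ in $\mc A$. This is usually stated for generic $\sigma$, and extends to all $\sigma$ because semistability is a closed condition.
\item[(b)] An abelian surface has no nonzero rigid objects \cite[Lemma 15.1]{Bri}. Hence on either kind of surface an object $A$ with $\End(A)=\C$ and no negative self-extensions has $\ba^2=\ext^1(A,A)-2\geq-2\epsilon$.
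\item[(c)] (Mukai's lemma, see \cite[\S6]{BM2}.) If $0\to C\to T\to B\to0$ is exact in $\mc A$ and $\Hom(C,B)=0$, then $\ext^1(C,C)+\ext^1(B,B)\leq\ext^1(T,T)$.
\item[(d)] Suppose $\bs^2=-2\epsilon$ and the space $\Mst(\bs)$ of stable objects of class $\bs$ in $\mc A$ is nonempty. If $\epsilon=1$ it is a point. If $\epsilon=0$ it is an abelian surface and a single $\G$-orbit, and a twisted universal family gives an equivalence between $D^b(X)$ and a twisted derived category of $\Mst(\bs)$. In particular, when $\epsilon=0$, every $A\neq0$ has $R\Hom(S,A)\neq0$ for some $S\in\Mst(\bs)$.
\end{enumerate}

\subsection{}\label{dual}
The anti-equivalence $\DD=R\mc Hom(\cdot,\O_X)[1]$ transports $\sigma$ to a stability condition with slicing $\mc P'(\phi)=\DD\mc P(1-\phi)$ and central charge $Z'(\DD A)=(\ba,\bv)+i\,d(\ba)$. It has the form \eqref{charge} for the dual Mukai vector $\bv^\vee$, and it inherits all the properties above. A map $T\to S$ with cone $E\in\mc P(1)$ becomes a map $\DD S\to\DD T$ with cone $\DD(E)[1]\in\mc P'(1)$. We refer to this symmetry as \emph{duality}.

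\section{Families of Lagrangian planes}\label{planes}
In this section the deformation type is arbitrary. A Lagrangian plane $\P\subset M$ has normal bundle $\Omega_\P$. It is therefore rigid, and every small deformation in $M$ of a line of $\P$ is again a line of $\P$ \cite[Lemma 11]{Bak}. By Voisin's theorem \cite{Voi}, $\P$ extends to a smooth family over the germ of the locus in $\Def(M)$ where its line class stays Hodge. The extension is unique by rigidity.

\begin{proof}[Proof of Theorem \ref{hartogs}]
We shrink $B$ freely, and write $B^*=B\smallsetminus0$.

\emph{Step 1: $\mc P$ is bimeromorphic to $\P^n\times B$ by a map which is an isomorphism over $B^*$.}
Let $\rho:\widetilde{\mc P}\to B$ be a resolution of $\mc P$ which changes nothing over $B^*$. Let $\mathfrak g$ be the reflexive hull of the direct image of the sheaf of vertical vector fields. It is locally free because $B$ is a surface. It is a bundle of Lie algebras, with fiber $\mathfrak{sl}_{n+1}$ over $B^*$. The determinant of its Killing form cannot vanish only at $0$, so the fiber at $0$ is semisimple too. Semisimple Lie algebras are rigid, so $\mathfrak g\cong\mathfrak{sl}_{n+1}\otimes\O_B$. As $\mathrm{PGL}_{n+1}$ is the identity component of $\mathrm{Aut}(\mathfrak{sl}_{n+1})$, the $\P^n$-bundle $\mc P|_{B^*}$ is trivial.

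The reflexive hull of the coherent sheaf $\rho_*\omega_{\widetilde{\mc P}}^{-1}$ is determined by its restriction to $B^*$, so it is $H^0(\P^n,\O(n+1))\otimes\O_B$. The relative anticanonical map thus extends the trivialization meromorphically over $0$.

\emph{Step 2: the trivialization extends to a finite morphism $F:\P^n\times B\to\mc M$.}
Choose a sequence $p:Y\to\P^n\times B$ of blow-ups with smooth centers over $0$ such that the map $r:Y\to\mc M$ is holomorphic. The group $H^2(Y,\Q)$ is spanned by the hyperplane class $h$ and the exceptional divisors $Y_i$, which are projective. Thus all of $H^2(M_0,\C)$ pulls back to classes of type $(1,1)$ on $Y_i$. In particular the symplectic form pulls back to zero, so $\dim r(Y_i)\leq n$. Hence the $Y_i$ are also exceptional for the projective bimeromorphic morphism from $Y$ to the normalization of $\mc P$.

Choose $\eta\in H^2(\mc M,\Q)$ whose $(1,1)$-part is K\"ahler on every fiber. Write $r^*\eta=ch-N$, where $c>0$ and $N$ is a combination of the $Y_i$. Then $-N$ is nef on the curves contracted by $p$, and $N$ is nef on the curves contracted by $r$. Applying the negativity lemma \cite[Lemma 3.39]{KM} to both morphisms gives $N=0$. So $p$ and $r$ contract the same curves, and $r=F\circ p$ with $F$ finite.

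\emph{Step 3: $F_0$ is an immersion.}
Write $T$ and $\Omega$ for the relative tangent and cotangent bundles of $\P^n\times B$. The locus $\Sigma$ where $dF:T\to F^*T_{\mc M/B}$ is not injective is a proper closed subset of $\P^n\times0$, so it has codimension at least $3$. Off $\Sigma$, the symplectic form gives an exact sequence
\[0\to T\to F^*T_{\mc M/B}\to\Omega\to0.\]
Removing an analytic subset of codimension at least $3$ does not change $H^1$ of a vector bundle \cite{Sch}, and $H^1(\P^n,T\otimes T)=0$ by the Euler sequence. So the sequence splits. The resulting left inverse of $dF$ extends across $\Sigma$, which is therefore empty. In particular the conormal bundle of $F_0$ is $T_{\P^n}$.

\emph{Step 4: $F_0$ is injective.}
The set $J$ of pairs $x\neq y$ with $F_0(x)=F_0(y)$ is closed in $\P^n\times\P^n$, since $F_0$ is an immersion. It has no isolated point: an isolated intersection of two $n$-dimensional branches in $M_0$ would persist in the nearby fibers, where $F$ is injective. So every point of $J$ lies in the image of a nonconstant map $(\gamma_1,\gamma_2):C\to J$ from a smooth connected projective curve. Both $\gamma_i$ are nonconstant because $F_0$ is finite.

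For each point of $C$, restrict the ideal of the second branch to the first branch. Suppose the result is not always zero, and let $k\geq1$ be the least order of vanishing that occurs. The leading terms define a nonzero map
\[\gamma_2^*T_{\P^n}\to\Sym^k\gamma_1^*\Omega_{\P^n}\]
from an ample bundle to the dual of an ample bundle, which is impossible. Hence the two branches coincide at every point of $J$, and both projections $J\to\P^n$ are \'etale. A component of $J$ would then be the graph of an automorphism of $\P^n$ without fixed points. So $J$ is empty, and $F$ is an embedding with image $\mc P$.
\end{proof}

\section{Moduli spaces of stable objects}\label{moduli}
Let $M$ be a moduli space, with $\sigma$ as in \ref{normal}. The extremal planes of \cite{Bak,Nan} are built from two objects of minimal square. We show that all planes arise in this way, and then decide when the construction succeeds.

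\begin{definition}
A \emph{plane pair} is a pair $(S,T)$ of stable objects of $\mc A$ with $\bs-\bt=\bv$ and $\bs^2=\bt^2=-2\epsilon$, such that every nonzero map $f:T\to S$ is injective. We write $E_f$ for the cokernel.
\end{definition}

The numerical conditions give $(\bs,\bv)=m=-(\bt,\bv)$, and hence $0<\phi(T)<\frac12<\phi(S)<1$. Projective spaces and bundles below parametrize lines.

\begin{lemma}\label{pair}
Let $(S,T)$ be a plane pair and $V=\Hom(T,S)$.
\begin{enumerate}
\item[(i)] $R\Hom(T,S)=V$ has dimension $n+1$, and $\Hom(S,E_f)=\C$ for all $f\neq0$.
\item[(ii)] After translation by an element of $\G$, the map $f\mapsto E_f$ embeds $\P(V)$ in $M$ as a Lagrangian plane with line class $\theta^\vee(\bs)$.
\item[(iii)] $\G$ acts transitively on $\Mst(\bs)\times\Mst(\bt)$. In particular every point of this product is a plane pair.
\end{enumerate}
\end{lemma}
\begin{proof}
Stability gives $\Hom(S,T)=0$, so $\dim V=n+1+\ext^1(T,S)$. The cone of $T\boxtimes\O(-1)\to S\boxtimes\O$ defines a morphism $\psi:\P(V)\to M_\sigma(\bv)$. Its image lies in one Albanese fiber, which we may take to be $M$. By \ref{spaces} the image of a line has class $\theta^\vee(\bs)\neq0$, so $\psi$ is finite. The symplectic form pulls back to zero, so $\dim\P(V)\leq n$. Thus $\Ext^1(T,S)$ and its dual $\Ext^1(S,T)$ vanish, and (i) follows.

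By (i), the object $E_f$ determines the surjection $S\to E_f$ up to a scalar, and hence determines $[f]$. So $\psi$ is injective. Its differential sends $g\in V/\C f$, up to sign, to the composition
\[E_f\xrightarrow{\partial}T[1]\xrightarrow{g}S[1]\to E_f[1].\]
If this vanishes, $g\partial$ lifts to $\Ext^1(E_f,T)=\C\partial$. Then $(g-cf)\partial=0$ for some scalar $c$, so $g-cf\in\End(S)f=\C f$. This proves (ii).

Part (iii) is trivial if $\epsilon=1$. If $\epsilon=0$, the stabilizers of $S$ and $T$ have dimension $2$ by \ref{exist}(d). Their intersection preserves the plane, hence its Albanese fiber, and so is finite. The two stabilizers therefore generate $\G$.
\end{proof}

Conversely, let $\P\subset M$ be any Lagrangian plane, with line class $R$. As $\P$ has trivial Brauer group, it carries a family $\mc E$ of objects $E_x$, $x\in\P$. For a line $\ell\subset\P$ put
\[G_j=q_*\big(\mc E(j)|_{\ell\times X}\big).\]
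The class of $G_j$ is a lift of $R$ that does not depend on $\ell$, and raising $j$ by one adds $\bv$ to it. Such pushforwards are used in \cite{BM1}, following Abramovich and Polishchuk. We study them through the relative Ext complex considered by Markman \cite{Mar2}.

\begin{lemma}\label{homs}
\textup{(i)} For all $i$ and $j$ we have $\Ext^{<0}(G_i,G_j)=0$, $\Hom(G_j,G_{j-1})=0$ and $\End(G_j)=\C$.

\textup{(ii)} There is an integer $j$ such that $\hom(G_{j-1},G_j)=n+1$ for every $\ell$.
\end{lemma}
\begin{proof}
Let $\Gr$ be the Grassmannian of lines in $\P$, with tautological subbundle $U$ of rank $2$ and quotient $Q$ of rank $n-1$. Let $\Pi=\P(U)\times_{\Gr}\P(U)$ be the variety of triples $(\ell,x,y)$ with $x,y\in\ell$. Let $D\subset\Pi$ be the divisor $x=y$, with projection $\pi:D\to\Gr$. Let $K$ be the relative Ext complex on $\Pi$, with fibers $R\Hom(E_x,E_y)$.

Off $D$, the complex $K$ is a vector bundle in degree $1$. Near a point of $D=\{z=0\}$ it has the form
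\[\O\xrightarrow{z\alpha}\O^{2m+2}\xrightarrow{z\beta}\O\]
in degrees $0,1,2$. Along $D$, the maps $\alpha$ and $\beta$ are the Yoneda products with a nonzero tangent vector to $\ell$, so they vanish nowhere. It follows that $\mc H^0(K)=0$, and that $\mc F=\mc H^1(K)$ sits in an exact sequence
\[0\to T_\pi\to\mc F\to\mc V\to0.\]
Here $T_\pi$ is the relative tangent bundle of $D$, and $\mc V$ is a vector bundle on $\Pi$, locally $\ker\beta/\operatorname{im}\alpha$. Moreover $\mc V|_D=T_\pi^\perp/T_\pi$, the orthogonal being taken in the tangent bundle of $M_\sigma(\bv)$. The flag $T_\pi\subset T_\P\subset T_\P^\perp\subset T_\pi^\perp$ filters $\mc V|_D$ with successive quotients
\begin{equation}\label{pieces}
Q(1),\qquad\O^{4-4\epsilon},\qquad Q^\vee(-1).
\end{equation}

(i) This description restricts to each fiber $\ell\times\ell$ of $\Pi$. By Grothendieck duality,
\[R\Hom(G_i,G_j)=R\Gamma\big(\ell\times\ell,K(-i-2,j)\big)[1].\]
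So there are no negative extensions, and $\Hom(G_i,G_j)=H^0(\ell\times\ell,\mc F(-i-2,j))$. Filter sections by their order of vanishing on the diagonal. By \eqref{pieces}, $h^0(\ell\times\ell,\mc V(a,b))$ is zero if $a+b\leq-2$ and is at most $n-1$ if $a+b=-1$. The subsheaf $T_\pi(a,b)$ restricts to $\O_\ell(a+b+2)$. As $G_j\neq0$, this proves (i). It also reduces (ii) to finding an integer $\lambda$ such that $\mc V(\lambda,-1-\lambda)$ has $n-1$ independent sections on every $\ell\times\ell$; we then take $j=-1-\lambda$.

(ii) Put $\mc W=Q^\vee\otimes\mc V(0,-1)$. The first term of \eqref{pieces} gives a section $\iota$ of $\mc W|_D$. The obstructions to extending $\iota$ to the formal neighborhood of $D$ lie in the groups $H^1(D,\mc W\otimes\Omega_\pi^k)$ for $k\geq1$. The graded pieces of $\mc W|_D$ are $F_i(-i)$ for $i=0,1,2$, where
\[F_0=\mc End(Q),\qquad F_1=(Q^\vee)^{4-4\epsilon},\qquad F_2=Q^\vee\otimes Q^\vee.\]
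Writing $\mathbb S$ for Schur functors, relative duality for $\pi$ gives
\[H^1\big(D,F_i(-i)\otimes\Omega_\pi^k\big)=H^0\big(\Gr,\mathbb S^{(k-1,\,1-k-i)}U^\vee\otimes F_i\big).\]
By the Borel--Weil theorem, $\mathbb S^\mu U^\vee\otimes\mathbb S^\nu Q^\vee$ has sections only if $\mu_2\geq\nu_1$. Here this happens only for $k=1$, $i=0$ and the trivial summand of $F_0$. So the obstruction group vanishes for $k\geq2$. For $k=1$ it is spanned by $\iota\otimes\xi$, where $\xi\in H^1(D,\Omega_\pi)$ is the class of $\O(1)$.

The line bundle $L=\O(1,-1)$ is trivial on $D$. On the formal neighborhood it thus has transition functions congruent to $1$, and $L^\lambda$ is defined there for every $\lambda\in\C$. Twisting by $L^\lambda$ changes the first obstruction by $\pm\lambda\,\iota\otimes\xi$. Hence for some $\lambda\in\C$ the section $\iota$ extends to a formal section of $\mc W\otimes L^\lambda$. On each $\ell\times\ell$ this gives $n-1$ formal sections of $\mc V(0,-1)\otimes L^\lambda$ which are independent along the diagonal.

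We claim that $\lambda\in\Z$. Embedding $\mc V(0,-1)|_{\ell\times\ell}$ in a sum of copies of some $\O(c,c)$, we find a nonzero formal section of $\O(c,c)\otimes L^\lambda$. In affine coordinates $x,y$ and $x'=1/x$, $y'=1/y$, such a section is a pair
\[u\in\C[x][[y-x]],\quad u'\in\C[x'][[y'-x']]\qquad\text{with}\qquad u=(xy)^c(x/y)^\lambda u'.\]
These sections form a finite-dimensional space, since a nonzero one vanishes to order at most $c$ on the diagonal. The space is preserved by $x\partial_x+y\partial_y$ and by $\partial_x+\partial_y$ acting on $u$, and the second operator is nilpotent. So it contains a section with $u=(y-x)^k$ for some $k$. Putting $z=y'-x'$, we get
\[u'=(-z)^k\,(x')^{2c-2k}\,(1+z/x')^{c-k-\lambda}.\]
The coefficients of this series in $z$ are polynomials in $x'$ only if the binomial series terminates. This proves the claim.

Finally, the diagonal is ample in the surface $\ell\times\ell$, so formal sections of a vector bundle along it are global sections. This gives the required $n-1$ sections.
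\end{proof}

\begin{proposition}\label{frompair}
Every Lagrangian plane $\P\subset M$ comes from a plane pair as in Lemma \ref{pair}.
\end{proposition}
\begin{proof}
Twist $\mc E$ so that $j=0$ in Lemma \ref{homs}(ii). Fix $\ell$, and put $S=G_0$, $T=G_{-1}$ and $V=\Hom(T,S)$.

\emph{Step 1: the cones of the nonzero $f\in V$ are the objects parametrized by $\P$.}
Let $\P(V)^\circ$ be the open set where the cone lies in $M_\sigma(\bv)$, and let $\psi:\P(V)^\circ\to M_\sigma(\bv)$ be the classifying map. The resolution of the diagonal of $\ell$ gives a triangle
\[T\boxtimes\O_\ell(-1)\to S\boxtimes\O_\ell\to\mc E|_{\ell\times X}.\]
The first map is nonzero at each point, since $E_x$ is indecomposable. It therefore defines a line $l\subset\P(V)^\circ$ which $\psi$ maps isomorphically onto $\ell$. The image of $\psi$ lies in one Albanese fiber, namely $M$.

A line $l'$ near $l$ maps isomorphically onto a deformation of $\ell$, which is a line $\ell'\subset\P$. In particular $\psi$ takes values in $\P$. The family of cones over $l'$ differs from $\mc E|_{\ell'\times X}$ by a line bundle, and comparing the classes of the pushforwards shows that this line bundle is trivial. So the pair $(G_0,G_{-1})$ attached to $\ell'$ is again $(S,T)$. Furthermore $\ell'$ determines $l'$, as the image of the multiplication map $H^0(\O_{\ell'}(1))\to\Hom(G_{-1},G_0)$; here we use $\End(S)=\End(T)=\C$.

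Thus $l'\mapsto\ell'$ is an injective map between open subsets of Grassmannians of the same dimension, and is open. So the isomorphism class of $(G_0,G_{-1})$ is locally constant on $\Gr$, hence constant. It follows that every line of $\P$ is in the image of $\psi$. Since $\psi$ maps general lines isomorphically onto lines, it is given by linear forms. Being surjective, it is a linear isomorphism and $\P(V)^\circ=\P(V)$.

\emph{Step 2: $\bs^2=\bt^2=-2\epsilon$.}
Compute the Chern character of the complex on $\P$ with fibers $R\Hom(E_x,E_x)$ in two ways: from the presentation as cones, and from its cohomology sheaves $\O$, $T_{M_\sigma(\bv)}|_\P$, $\O$. With $h$ the hyperplane class, we find
\[-\bs^2-\bt^2+(\bs,\bt)(e^h+e^{-h})=4\epsilon-(n+1)(e^h+e^{-h}).\]
As $n\geq2$, this gives $(\bs,\bt)=-(n+1)$ and $\bs^2+\bt^2=-4\epsilon$. Both squares are at least $-2\epsilon$ by \ref{exist}(b), so both equal $-2\epsilon$.

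\emph{Step 3: $S,T\in\mc A$.}
Let $H^k$ denote cohomology with respect to $\mc A$. If $H^k(f)$ is an isomorphism for every nonzero $f\in V$, then $H^k(T)=H^k(S)=0$. Indeed, for independent $f,g\in V$ the element $H^k(f)^{-1}H^k(g)$ of the finite-dimensional algebra $\End(H^k(T))$ would have no eigenvalue. This applies to all $k\neq0,1$. There remains the exact sequence
\[0\to H^0(T)\to H^0(S)\to E_f\to H^1(T)\to H^1(S)\to0,\]
where $E_f$ is the cone. Since $E_f$ is simple in $\mc A$, exactly one of $H^0(f)$ and $H^1(f)$ is an isomorphism. The Mukai vectors decide which, independently of $f$. So $S$ and $T$ both lie in $\mc A$ or both lie in $\mc A[-1]$. The latter is excluded by $d(\bs)=\omega.R>0$. In particular every nonzero $f$ is injective.

\emph{Step 4: $S$ and $T$ are stable.}
Suppose $T$ is not stable. Then there is an exact sequence of nonzero objects
\[0\to C\xrightarrow{\kappa}T\to B\to0\]
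with $\Hom(C,B)=0$ and with $B$ semistable of phase at most $\phi(T)<\frac12$. If $T$ is unstable, take for $B$ its last Harder--Narasimhan factor. If $T$ is strictly semistable, its stable factors are not all isomorphic, because $\End(T)=\C$. In that case take for $C$ a maximal subobject which is an iterated extension of one stable subobject of phase $\phi(T)$.

If $\epsilon=0$, then $\ext^1(C,C)$ and $\ext^1(B,B)$ are even and positive, while $\ext^1(T,T)=2$. This contradicts Mukai's lemma.

If $\epsilon=1$, fix $f\neq0$. We have $\chi(B,E_f)=-(\bb,\bv)>0$ and $\Hom(E_f,B)=0$, so there is a nonzero map $T\to B\to E_f$. As $T$ is rigid, it lifts to some $g\in V\smallsetminus\C f$. The map $g\kappa$ factors through $f$, and since $\Hom(C,B)=0$ we get $g\kappa=f\kappa u$ with $u\in\End(C)$. Choose $\lambda\in\C$ and $0\neq w\in\End(C)$ with $uw=\lambda w$. Then $(g-\lambda f)\kappa w=0$, contradicting the injectivity of $g-\lambda f$.

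So $T$ is stable. Steps 3 and 4 apply equally to the dual pair $(\DD T,\DD S)$, so $S$ is stable as well.
\end{proof}

We now determine when plane pairs exist. Let
\[\mc C^\pm=\{\ba\in\Halg\mid\ba^2\geq-2\epsilon,\ d(\ba)>0,\ \pm(\ba,\bv)\geq0\}.\]

\begin{lemma}\label{numbers}
Suppose $\bs^2=-2\epsilon$, $(\bs,\bv)=m$ and $d(\bs)>0$. Put $\bt=\bs-\bv$. Then $\theta^\vee(\bs)$ is a sum of two elements of $\Delta^+(M)$ if and only if $\bs$ is a sum of at least two elements of $\mc C^+$ or $\bt$ is a sum of at least two elements of $\mc C^-$. In any such expression for $\bs$, some summand $\ba$ has $(\ba,\bs)\leq-\epsilon$.
\end{lemma}
\begin{proof}
Suppose $\theta^\vee(\bs)=\theta^\vee(\ba)+\theta^\vee(\bb)$ with $\ba,\bb$ as in the definition of $\Delta^+(M)$. Then $\ba+\bb\in\bs+\Z\bv$ and $|(\ba+\bb,\bv)|\leq2m$, so $\ba+\bb$ is $\bs$ or $\bt$. The bounds $|(\ba,\bv)|,|(\bb,\bv)|\leq m$ force $\ba,\bb\in\mc C^+$ in the first case and $\ba,\bb\in\mc C^-$ in the second.

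Conversely let $\bs=\sum\ba_i$ with at least two terms, all in $\mc C^+$. Since $\sum(\ba_i,\bs)=-2\epsilon$, some term $\ba$ has $(\ba,\bs)\leq-\epsilon$. Then $(\bs-\ba)^2\geq\ba^2\geq-2\epsilon$. Both $\ba$ and $\bs-\ba$ have $d>0$ and pair with $\bv$ in $[0,m]$, so their images lie in $\Delta^+(M)$. The argument for $\bt$ is the same.
\end{proof}

Let $\mc T=\mc P([\frac12,1])$. It is closed under quotients and extensions in $\mc A$. Since $\bv^2=2m>m$, we have:
\begin{equation}\label{factors}
\text{if $A\in\mc T$ and $(\ba,\bv)\leq m$, all stable factors of $A$ have phase $<1$ and class in $\mc C^+$.}
\end{equation}
The next statement is the main point of the necessity of condition (ii).

\begin{proposition}\label{nosub}
If $(S,T)$ is a plane pair, then $S$ has no proper nonzero subobject in $\mc T$.
\end{proposition}
\begin{proof}
Suppose it has one, say $C$. Both $C$ and $S/C$ lie in $\mc T$, so \eqref{factors} applies to both. By the finiteness in \ref{normal} there are finitely many possible values of $d(\bc)$. Choose $C$ with $d(\bc)$ maximal, and put $A=S/C$. Then $0\leq(\ba,\bv)\leq m$ and $d(\ba)>0$, and $\Hom(E,A)=0$ for all $E\in M_\sigma(\bv)$. By maximality, every nonzero map from an object of $\mc T$ to $A$ is surjective. In particular $\End(A)=\C$, so $\ba^2\geq-2\epsilon$.

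\emph{Step 1: the integer $p=-(\ba,\bs)$ is positive.}
Let $T'\in\Mst(\bt)$. Comparing phases gives $\Hom(C,T')=0$. A nonzero map $T'\to C\subset S$ would be injective by Lemma \ref{pair}(iii), although $d(\bc)<d(\bs)=d(\bt)$. So $\Hom(T',C)=0$ too, and $(\bc,\bt)=\ext^1(T',C)\geq0$. If $\epsilon=0$ the inequality is strict, by \ref{exist}(d). Hence
\[p=2\epsilon+(\bc,\bs)=2\epsilon+(\bc,\bt)+(\bc,\bv)>0.\]

\emph{Step 2: $\Hom(A,E)=0$ whenever $E$ is the cokernel of a nonzero map $T\to S'$ with $S'\in\Mst(\bs)$.}
As $A$ is a proper quotient of the stable object $S$, we have $\Hom(A,S')=0$. Since $\chi(S',A)=p>0$, there is a nonzero map $g:S'\to A$, necessarily surjective. Suppose $A\to E$ is nonzero. Its composition with $g$ is then a nonzero multiple of the projection $S'\to E$, by Lemma \ref{pair}(i). So $\ker g\subset T$. But $\ker g$ has class $\bc$ and phase at least $\frac12$, which contradicts the stability of $T$.

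\emph{Step 3: a Chern class computation.}
By Step 2, the groups $\Ext^1(E,A)$ form a vector bundle $\mc N$ of rank $(\ba,\bv)\leq m$ on the base of any family of such objects $E$. We find a family on which a twist of $\mc N$ has $c_{m+1}\neq0$, which is absurd.

If $\epsilon=1$, use the family on $\P\Hom(T,S)=\P^{m+1}$. In $K$-theory $\mc N(-1)=\chi(T,A)\O-p\,\O(-1)$. So its total Chern class is $(1-h)^{-p}$, and $c_{m+1}\neq0$.

If $\epsilon=0$, choose an isogeny $Y\to\Mst(\bs)$, of degree $e$, such that there is an untwisted family $\mc S$ on $Y\times X$. For $F\in D^b(X)$ let $\Psi(F)\in D^b(Y)$ be the complex with fibers $R\Hom(\mc S_y,F)$. By \ref{exist}(d), $\Psi$ multiplies the Mukai pairing by $e$. The spaces $\Hom(T,\mc S_y)$ form a bundle $\mc U$ of rank $n+1$, and $\Psi(T)=\mc U^\vee[-2]$. Since $\bt^2=0$, we have $\ch\mc U=(n+1)\exp(\mu)$ for some $\mu\in H^2(Y,\Q)$.

Use the family of cones of $T\boxtimes\O(-1)\to\mc S$ on $\P(\mc U)$, which has dimension $n+2=m+1$. The class $h=c_1(\O(1))+\mu$ satisfies $h^{n+1}=c_{n+1}(\mc U(1))=0$. Write
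\[\ch\Psi(A)\cdot\exp(\mu)=(p,\zeta,\gamma)\in H^0\oplus H^2\oplus H^4.\]
Pairing this with $\ch\Psi(T)\cdot\exp(\mu)=(n+1,0,0)$ and with itself gives
\[(n+1)\gamma=-e(\ba,\bt)=e\big(p+(\ba,\bv)\big)>0,\qquad\zeta^2=e\ba^2+2p\gamma>0.\]
In $K$-theory $\mc N(-1)=\chi(T,A)\O-\Psi(A)(-1)$, so
\[c(\mc N(-1))=\frac1{(1-h)^p}-\frac{\zeta}{(1-h)^{p+1}}+\frac{\zeta^2/2+\gamma}{(1-h)^{p+2}}.\]
Thus $c_{n+2}(\mc N(-1))$ has degree $\binom{p+n+1}{n}(\zeta^2/2+\gamma)>0$.
\end{proof}

\begin{proposition}\label{modulicase}
Theorem \ref{main} holds when $M$ is a moduli space.
\end{proposition}
\begin{proof}
Suppose $R$ satisfies (i) and (ii). Write $R=\theta^\vee(\bs)$ as in \ref{lattice}, and choose semistable $S,T\in\mc A$ of classes $\bs$ and $\bt=\bs-\bv$. If $S$ had a proper nonzero subobject in $\mc T$, then by \eqref{factors} the stable factors of this subobject and of the quotient would express $\bs$ as a sum of at least two elements of $\mc C^+$. Lemma \ref{numbers} excludes this. In the same way $T$ has no proper nonzero quotient in $\mc P((0,\frac12])$. In particular $S$ and $T$ are stable.

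Let $I$ be the image of a nonzero map $f:T\to S$. If the first Harder--Narasimhan factor of $I$ lay in $\mc T$, it would equal $S$. Then $\ker f\in\mc A$ would have class $-\bv$, which is impossible. So $I\in\mc P((0,\frac12])$, and $f$ is injective. Thus $(S,T)$ is a plane pair, and Lemma \ref{pair} provides a plane with line class $R$.

Conversely, let $R$ be the line class of a plane. By Proposition \ref{frompair} the plane comes from a plane pair $(S,T)$ with $R=\theta^\vee(\bs)$, so (i) holds. As $R$ determines $\bs$ and $\bt$, Lemma \ref{pair}(iii) gives the uniqueness statement.

Suppose (ii) fails. By Lemma \ref{numbers} and duality, we may assume that there is $\ba\in\mc C^+$ with
\[(\ba,\bs)\leq-\epsilon,\qquad(\ba,\bv)\leq m,\qquad d(\ba)<d(\bs).\]
Let $A\in\mc T$ be semistable of class $\ba$. There is $S'\in\Mst(\bs)$ with $R\Hom(S',A)\neq0$, because $\chi(S,A)>0$ if $\epsilon=1$ and by \ref{exist}(d) if $\epsilon=0$. Since $\chi(S',A)\geq0$, there is a nonzero map $A\to S'$ or $S'\to A$.

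In the first case the image is a proper nonzero subobject of $S'$ in $\mc T$. In the second case let $B$ be the image and $C$ the kernel. As $A/B\in\mc T$, we have $(\bb,\bv)\leq(\ba,\bv)\leq m$, so $(\bc,\bv)\geq0$. Also $C\neq0$ because $d(\ba)<d(\bs)$. So the first Harder--Narasimhan factor of $C$ is a proper nonzero subobject of $S'$ in $\mc T$. Both cases contradict Proposition \ref{nosub} for the plane pair $(S',T)$.
\end{proof}

\section{Holomorphic symplectic manifolds of K3 and Kummer type}\label{general}
Let $M$ now be any manifold of K3 or Kummer type. Let $\mc M\to\Def(M)$ be its Kuranishi family, with $M_0=M$, and identify the cohomology groups of the fibers. The base has dimension $21$ or $5$. The automorphisms acting trivially on $H^2$ form a finite group $\Gamma$, which is the same for all fibers and acts fiberwise on $\mc M$ \cite[Theorem 2.1]{HT13}. In K3 type $\Gamma$ is trivial.

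Call $b\in\Def(M)$ a \emph{moduli point} if $M_b$ is a moduli space. We need a variant of the density theorem of Markman and Mehrotra \cite{MM}.

\begin{lemma}\label{dense}
Every locally closed analytic subset $\Sigma\subset\Def(M)$ of dimension at least $2$ contains a moduli point.
\end{lemma}
\begin{proof}
For a connected submanifold $\Sigma'$ of positive dimension, let $O(\Sigma')\subset H^2(M,\R)$ be the set of classes that are of type $(1,1)$ at some but not all points of $\Sigma'$. It is invariant under nonzero scalars. It is open, because a zero of a nonconstant holomorphic function persists under perturbation. It contains vectors of positive square and isotropic vectors. Indeed $H^{1,1}(M_b,\R)$ is spanned by vectors of either kind, and it varies with $b$ by the local Torelli theorem.

We may assume that $\Sigma$ is smooth and connected. A rational class of positive square in $O(\Sigma)$ is of type $(1,1)$ along a hypersurface of $\Sigma$. So $\Sigma$ contains a connected submanifold $\Sigma'$ of positive dimension over which all fibers are projective \cite{Huy}.

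Let $\delta\in H^2(M,\Z)$ be a parallel transport of half the exceptional divisor of a Hilbert scheme, respectively of a generalized Kummer variety. Rational isotropic vectors are dense among real ones, so $O(\Sigma')$ contains an integral isotropic vector $e$ with $(e,\delta)\neq0$. Take an integral $u\in e^\perp$ with $(u,u)\neq0$. The $N$th power of the Eichler transvection attached to $e$ and $u$ sends $\delta$ to
\[\delta_N=\delta+N\big((e,\delta)u-(u,\delta)e\big)-\tfrac12N^2(u,u)(e,\delta)\,e .\]
For large $N$ we have $\delta_N\in O(\Sigma')$. For divisible $N$ this power is a monodromy operator, since the monodromy group has finite index in the orthogonal group \cite{Ver}.

Choose such an $N$, and $b\in\Sigma'$ at which $\delta_N$ is of type $(1,1)$. Parallel transport then identifies the period of $M_b$ with a period in $\delta^\perp$, which is the second cohomology of a K3 surface or a two-dimensional torus. By surjectivity of the period map, a deformation $X$ of that surface realizes this period. By the Torelli theorem \cite{Ver}, \cite[Theorem 1.3]{Mar}, $M_b$ is bimeromorphic to the Hilbert scheme or the generalized Kummer variety of $X$. As $M_b$ is projective, so is $X$, and $M_b$ is a moduli space by \ref{spaces}.
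\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $R$ is the line class of a plane $\P\subset M$, and let $B\subset\Def(M)$ be the locus where $R$ stays Hodge. The plane deforms along $B$, and moduli points are dense in $B$ by Lemma \ref{dense}. Condition (i) follows from Proposition \ref{modulicase}, since the lift $\bs$ of $R$ is algebraic wherever $R$ is Hodge.

If $R=W_1+W_2$ with $W_i\in\Delta^+(M)$, the locus where both $W_i$ stay Hodge has dimension at least $3$. At a moduli point $b$ of this locus close to $0$, the plane persists and $W_i\in\Delta^+(M_b)$. This contradicts Proposition \ref{modulicase}, so (ii) holds.

Two planes with line class $R$ deform to planes which are related by an element of $\Gamma$ at every moduli point of $B$ near $0$. One element of $\Gamma$ works along a sequence of such points tending to $0$, and hence at $0$. This proves the uniqueness statement.

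Now suppose that $R$ satisfies (i) and (ii). Let $B$ be a small ball around $0$ in the locus where $R$ stays Hodge, so that $\dim B\geq4$. Choose K\"ahler classes $\omega_b$, represented by a smooth family of K\"ahler forms. Condition (i) holds throughout $B$.

After shrinking $B$, so does (ii). Otherwise there are $b_k\to0$ and decompositions $R=W_k+W_k'$ in $\Delta^+(M_{b_k})$. The class $W_k$ is orthogonal to the symplectic form of $M_{b_k}$, has degree between $0$ and $\omega_{b_k}.R$, and has square bounded below. The form is negative definite on the orthogonal complement of the K\"ahler class and the real and imaginary parts of the symplectic form. So the $W_k$ are bounded, and we may assume $W_k=W$ is constant. Then $W$ and $R-W$ are nonzero elements of $\Delta(M)$ of nonnegative degree. By \ref{lattice} they lie in $\Delta^+(M)$, contradicting (ii).

By Proposition \ref{modulicase} there is therefore a plane with line class $R$ over every moduli point of $B$. Let $\mc Z$ be an irreducible component, containing one of these planes, of the relative space of $n$-cycles of $\mc M|_B$. The volumes of its cycles are locally bounded over $B$, so $\mc Z\to B$ is proper by Bishop's theorem (see \cite{Fuj}). The singular or nonreduced cycles form a proper closed analytic subset of $\mc Z$. Its complement $\mc Z^\circ$ is connected, and parametrizes K\"ahler deformations of $\P^n$. These are again projective spaces, by the Kobayashi--Ochiai theorem. So $\mc Z^\circ$ consists of Lagrangian planes with line class $R$, and it is \'etale over $B$ by the facts recalled in Section \ref{planes}. In particular $\mc Z\to B$ is surjective. Let $\Sigma\subset B$ be the image of $\mc Z\smallsetminus\mc Z^\circ$, a closed analytic subset.

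We claim that $\Sigma$ contains no moduli point. Given a moduli point $b$, deform a plane of line class $R$ in $M_b$ over a neighborhood $B'$ of $b$. The $\Gamma$-translates of this family form a closed subset of the cycle space over $B'$, consisting of planes. By the uniqueness statement, this subset contains $\mc Z^\circ|_{B'}$. It therefore contains the closure $\mc Z|_{B'}$, which proves the claim.

By Lemma \ref{dense}, $\dim\Sigma\leq1$. Choose a two-dimensional ball $B_2\subset B$ through $0$ with $B_2\cap\Sigma\subset\{0\}$. Over the simply connected set $B_2\smallsetminus0$, the map $\mc Z\to B$ is a finite covering, so it has a section. The closure of this section is an irreducible component of $\mc Z|_{B_2}$. Hence the closure of the corresponding family of planes is an irreducible analytic subset of $\mc M|_{B_2}$. By Theorem \ref{hartogs} its fiber over $0$ is a Lagrangian plane in $M$, with line class $R$.
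\end{proof}

\begin{proof}[Proof of Corollary \ref{section}]
The image of a section is a Lagrangian plane whose lines have degree one on $f^*\O(1)$. Conversely, the restriction of $f$ to such a plane is given by linear forms without common zero, so it is an isomorphism. Now apply Theorem \ref{main}.
\end{proof}

If $M$ is projective and $R$ spans an extremal ray, both summands in (ii) must be positive multiples of $R$. For primitive $R$ no such decomposition exists, and we recover the converse in Theorem \ref{known}. The following examples show that a class satisfying (i) which is not extremal may or may not be a line.

\begin{example}
For fourfolds of K3 type, $\Delta(M)$ is the set of integral Hodge classes of square at least $-\frac52$. Let $X$ be a K3 surface with Picard group $\Z h$ and $h^2=22$. Let $M=X^{[2]}$, and let $2\delta$ be the exceptional divisor. Bakker \cite[Example 9 and \S4]{Bak} observes that $R=11h-\frac{73}2\delta$ is a parallel transport of a line class, and that the plane might degenerate in $M$. It does, because
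\[R=(3h-10\delta)+\left(8h-\tfrac{53}2\delta\right).\]
The summands have squares $-2$ and $\frac72$, and both have positive degree on the nef class $h$.
\end{example}

\begin{example}\label{three}
For sixfolds of K3 type we have $H_2(M,\Z)\cong\Lambda_{\mathrm{K3}}\oplus\Z\frac\delta4$ with $(\delta,\delta)=-4$. Choose a basis $x_1,x_2,x_3$ of a primitive sublattice of $\Lambda_{\mathrm{K3}}$ with $x_i^2=-2$ and $(x_i,x_j)=2$ for $i\neq j$. The classes $R_i=x_i+\frac\delta2$ span a saturated negative definite lattice, in which
\[\Big(\sum c_iR_i\Big)^2=-\sum c_i^2-\sum_{i<j}(c_i-c_j)^2.\]
By surjectivity of the period map and \cite[\S5]{Mar}, there is a manifold $M$ whose integral Hodge classes in $H_2$ form this lattice and on which all three $R_i$ have positive degree. Then
\[\Delta^+(M)=\{R_1,\ R_2,\ R_3,\ R_1+R_2+R_3\}.\]
All four classes have square $-3$, and none is a sum of two of them. So all four are lines in Lagrangian planes. The planes persist on the nearby projective deformations that keep the $R_i$ Hodge. There the line class $R_1+R_2+R_3$ is not extremal in the Mori cone.
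\end{example}

Section \ref{moduli} uses smooth moduli spaces of stable objects, so our argument does not cover O'Grady's two deformation types, although Theorem \ref{hartogs} applies to them.

\begin{question}
In O'Grady's sixfolds and tenfolds, are the lines in Lagrangian planes also characterized by the absence of suitable decompositions into two classes?
\end{question}

\begin{thebibliography}{MYY18}

\bibitem[AV21]{AV} E. Amerik and M. Verbitsky, \emph{Contraction centers in families of hyperk\"ahler manifolds}, Selecta Math. 27 (2021).

\bibitem[Bak17]{Bak} B. Bakker, \emph{A classification of Lagrangian planes in holomorphic symplectic varieties}, J. Inst. Math. Jussieu 16 (2017); arXiv:1310.6341.

\bibitem[BJ14]{BJ} B. Bakker and A. Jorza, \emph{Lagrangian 4-planes in holomorphic symplectic varieties of $K3^{[4]}$-type}, Cent. Eur. J. Math. 12 (2014).

\bibitem[BL21]{BL} B. Bakker and C. Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021).

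\bibitem[BHT15]{BHT} A. Bayer, B. Hassett and Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[BLi17]{BLi} A. Bayer and C. Li, \emph{Brill--Noether theory for curves on generic abelian surfaces}, Pure Appl. Math. Q. 13 (2017).

\bibitem[BM14a]{BM1} A. Bayer and E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BM14b]{BM2} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[Bri08]{Bri} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[Fuj78]{Fuj} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. 14 (1978).

\bibitem[HHT12]{HHT} D. Harvey, B. Hassett and Y. Tschinkel, \emph{Characterizing projective spaces on deformations of Hilbert schemes of K3 surfaces}, Comm. Pure Appl. Math. 65 (2012).

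\bibitem[HT09]{HT09} B. Hassett and Y. Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. 19 (2009).

\bibitem[HT10]{HT10} B. Hassett and Y. Tschinkel, \emph{Intersection numbers of extremal rays on holomorphic symplectic varieties}, Asian J. Math. 14 (2010).

\bibitem[HT13]{HT13} B. Hassett and Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem[HT15]{HT16} B. Hassett and Y. Tschinkel, \emph{Extremal rays and automorphisms of holomorphic symplectic varieties}, arXiv:1506.08153.

\bibitem[Huy99]{Huy} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).

\bibitem[KLM19]{KLM} A. L. Knutsen, M. Lelli-Chiesa and G. Mongardi, \emph{Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, Trans. Amer. Math. Soc. 371 (2019).

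\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Mar11]{Mar} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.

\bibitem[Mar20]{Mar2} E. Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. 29 (2020).

\bibitem[MM17]{MM} E. Markman and S. Mehrotra, \emph{Hilbert schemes of K3 surfaces are dense in moduli}, Math. Nachr. 290 (2017).

\bibitem[MYY18]{MYY} H. Minamide, S. Yanagida and K. Yoshioka, \emph{The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces}, J. Reine Angew. Math. 735 (2018).

\bibitem[Mon15]{Mon} G. Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015).

\bibitem[Nan23]{Nan} G. Nanni, \emph{Classification of Lagrangian planes in generalised Kummer manifolds}, arXiv:2310.15639.

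\bibitem[Obe22]{Obe} G. Oberdieck, \emph{Lagrangian planes in hyperk\"ahler varieties of $K3^{[n]}$-type}, arXiv:2206.10288.

\bibitem[Sch61]{Sch} G. Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961).

\bibitem[Ver13]{Ver} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013); erratum, 169 (2020).

\bibitem[Voi92]{Voi} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992.

\bibitem[Wie18]{Wie} B. Wieneck, \emph{Monodromy invariants and polarization types of generalized Kummer fibrations}, Math. Z. 290 (2018).

\bibitem[Yos01]{Yos1} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\bibitem[Yos16]{Yos2} K. Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. 69 (2016).

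\end{thebibliography}
\end{document}
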